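\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Dessins d'Enfants and the $b$-Conjecture]
{Dessins d'Enfants with Prescribed Degrees and a Stable Range for the $b$-Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schur expansion of the dessin tau-function is a special case of the
$b$-conjecture of Goulden and Jackson. This conjecture says that a sum of triple
products of Jack functions counts dessins on all surfaces, with the degrees of all
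vertices and faces prescribed, and with a weight for non-orientability.
We prove it for dessins with $L$ vertices, Euler genus $e$, and at least
$(e+L)^{52L}$ edges. Hence for each genus and each number of vertices only finitely
many cases remain. The full conjecture is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Many dualities in mathematical physics are identities between a sum over surfaces and
a sum over partitions. Once such an identity is known, one can try to deform it.
The sum over partitions often has an obvious deformation, and the hard question is
whether the deformed sum still counts surfaces.
We study this question for Grothendieck's dessins d'enfants.

Our starting point is the main theorem of Zhou \cite{Zhou}. Give weights $u$ and $v$ to
the black and white vertices of a dessin, and weight $p_k$ to a face with $2k$ sides.
Then the partition function of dessins is
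\be \label{eqn:Zhou}
Z_{Dessins}=\sum_{\theta} s_\theta(\bp)\prod_{\square\in\theta}
\frac{(u+c(\square))(v+c(\square))}{h(\square)},
\ee
where $c(\square)$ and $h(\square)$ are the content and the hook length.
This formula forgets the degrees of the vertices, and it sees only orientable surfaces.
Goulden and Jackson \cite{GJ1} proposed a formula without these two restrictions.
Let $J_\theta$ be the Jack functions with parameter $\alpha=1+b$, and set
\be \label{eqn:Zb}
Z_b=\sum_\theta\frac{J_\theta(\bu)J_\theta(\bv)J_\theta(\bp)}{\|J_\theta\|^2},
\qquad
\alpha\log Z_b=\sum_{n\geq1}\frac1n\sum_{\lambda,\mu,\nu\vdash n}
h_{\lambda\mu\nu}(b)\,u_\lambda v_\mu p_\nu .
\ee
For $b=0$, $u_k=u$ and $v_k=v$, the series $Z_b$ is the right side of \eqref{eqn:Zhou}.
The {\em $b$-conjecture} asserts that
\be \label{eqn:Conj}
h_{\lambda\mu\nu}(b)=\sum_D b^{\eta(D)},
\ee
where $D$ runs over the rooted dessins with degrees $\lambda,\mu,\nu$ on all closed
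surfaces, and $\eta(D)\in\bN$ vanishes exactly when the surface is orientable.

Let us recall what is known. The cases $b=0,1$ follow from representation theory
\cite{GJ1,GJ2}. Do{\l}\c{e}ga and F\'eray \cite{DF} proved that $h_{\lambda\mu\nu}$ is a
polynomial. Mozgovoy \cite{Moz} recently proved that its coefficients are integers,
and refined the conjecture by treating $b$ and $1+b$ as independent variables.
What is left is positivity. The strongest result on it is due to Chapuy and
Do{\l}\c{e}ga \cite{CD}, who proved \eqref{eqn:Conj} after summation over all $\nu$ of a
given length. This settles an individual coefficient when one of the three partitions
is determined by its length, for example when it has one part.
Thibon \cite{Thi} has treated the hooks $\nu=(k,1^{n-k})$ when $k\leq9$ or the Euler
genus is at most $4$. Differential equations for the series with three alphabets were
found by Ben Dali \cite{BD2}.

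Let $L=\ell(\lambda)+\ell(\mu)$ be the number of vertices and let
$e=n+2-L-\ell(\nu)$ be the Euler genus.
We will prove \eqref{eqn:Conj}, and also its refinement, whenever
\be \label{eqn:Range}
n\geq(e+L)^{52L}.
\ee
No other condition is put on the three partitions.
In this range every single term of the sums considered in \cite{CD} is therefore
nonnegative. For a fixed number of vertices, the genus may grow like a power of $n$.

The proof builds on the following earlier work.
(1) The commuting operators of Nazarov and Sklyanin \cite{NS}.
(2) The expansion of their products and cumulants in ribbon paths, due to Moll
\cite{Moll} and developed in \cite{CDM}.
(3) The triangular relation between these operators and the Jack characters, used by
Ben Dali and Do{\l}\c{e}ga \cite{BDD} to prove integrality.
(4) The expansion of Jack characters in free cumulants \cite{Las}, and \'Sniady's
approximate factorization property \cite{Sni}.
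We rederive what we need of (2)--(4), because we need explicit bounds.
Together they write $h_{\lambda\mu\nu}$ as a sum with signs.
The new step is to isolate a positive part of this sum and to show that it dominates the
rest in each coefficient, uniformly in $\lambda$, $\mu$ and $\nu$.

Section 2 contains the background on dessins and ribbon paths.
In Section 3 we compute some examples and state the main theorems.
Section 4 gives their consequences, and Section 5 discusses what remains open.
The main theorems are proved in the Appendix.

\section{Preliminaries}

In this Section we fix our notation for dessins, Jack functions and ribbon paths.

\subsection{Dessins on arbitrary surfaces}

A dessin is a connected bicolored graph embedded in a closed surface so that all faces
are discs. If it has $n$ edges, then the degrees of the black vertices, the degrees of the
white vertices and the half-degrees of the faces form partitions $\lambda,\mu,\nu$ of $n$.
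The surface has Euler characteristic $2-e$. A root is an oriented corner at a black vertex.
By \cite{GJ1,GJ2}, $h_{\lambda\mu\nu}(1)$ is the number of rooted dessins with these
degrees, and $h_{\lambda\mu\nu}(0)$ is the number of orientable ones.

\subsection{Jack functions and the Nazarov--Sklyanin operators}

We write $J_\theta$ as a polynomial in the power sums $\bu=(u_1,u_2,\dots)$.
It is normalized by $J_\theta(\delta)=1$, where $\delta=(1,0,0,\dots)$.
The $u_\lambda$ are orthogonal, with $\|u_\lambda\|^2=z_\lambda\alpha^{\ell(\lambda)}$
and $z_\lambda=\prod_i i^{m_i(\lambda)}m_i(\lambda)!$.
The Cauchy identity \cite{Mac} reads
\[
\Pi:=\sum_\theta\frac{J_\theta(\bu)J_\theta(\bv)}{\|J_\theta\|^2}
=\exp\sum_{k\geq1}\frac{u_kv_k}{\alpha k}.
\]
Put $u_0=0$, $u_{-k}=u_k^*=\alpha k\,\partial/\partial u_k$ and
$\mathcal L_{ij}=u_{j-i}+ib\,\delta_{ij}$.
By \cite[Theorem 2]{NS}, each $J_\theta(\bu)$ is an eigenvector of all the operators
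\[
\hat B_k=\sum_{i_1,\dots,i_k\geq1}
u_{i_1}\mathcal L_{i_1i_2}\cdots\mathcal L_{i_{k-1}i_k}u^*_{i_k},\qquad k\geq1 .
\]
We denote the eigenvalue by $B_k(\theta)$.

\subsection{Ribbon paths}

A {\em path} is a finite sequence of nonnegative integer heights, beginning and ending
at $0$, with two decorations:
\begin{itemize}
\item each flat step at height $H$ carries a {\em mark} in $\{1,\dots,H\}$;
\item some disjoint {\em pairs} of steps are chosen, each made of a down-step $-y$ and
a later up-step $+y$ of the same size.
\end{itemize}
The unpaired up-steps and down-steps are the {\em legs}.
The path has {\em type} $(\lambda,\mu)$ if $\lambda$ and $\mu$ list the sizes of its
up-legs and down-legs. Then $|\lambda|=|\mu|$, and no height exceeds $|\lambda|$.
The {\em multiplicity} of a path is the product of the sizes of its pairs.
Its {\em weight} is its multiplicity times
$b^{\#\text{flat steps}}a^{\#\text{pairs}}u_\lambda v_\mu$, where $a$ is a new variable.

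The returns to height $0$ cut a path into {\em blocks}. If the blocks have
$k_1+1,\dots,k_\ell+1$ steps, then the path has {\em shape} $\pi=(k_1,\dots,k_\ell)$.
The blocks and the pairs are the vertices and the edges of a graph, possibly with loops.
Connectedness of a path refers to this graph.
Each component begins with an up-leg and ends with a down-leg.
If a path has $L$ legs and $f$ flat steps, and its graph has $c$ components and cycle
rank $j$, then counting the steps gives
\be \label{eqn:Euler}
f+2j=|\pi|-\ell(\pi)-L+2c .
\ee

Let $A=\bQ[a,b][B_1,B_2,\dots]$ and $B_\pi=B_{k_1}\cdots B_{k_\ell}$.
Let $\br{B_\pi}$ be the total weight of the paths of shape $\pi$.
It is homogeneous of the same degree as $B_\pi$ for the grading
\[
\deg b=\deg u_k=\deg v_k=1,\qquad \deg a=2,\qquad \deg B_k=k+1 .
\]
By Wick's theorem, its value at $a=\alpha$ is the normally ordered form of
$\hat B_{k_1}\cdots\hat B_{k_\ell}$, with $u_k^*$ replaced by $v_k$.
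The operators commute, and a homogeneous polynomial in $a,b$ is determined by its value
at $a=1+b$. So $\br{B_\pi}$ does not depend on the order of the parts of $\pi$, and
$\br{\cdot}$ extends to a $\bQ[a,b]$-linear map on $A$.
Since $u_k^*\Pi=v_k\Pi$, we get for $F\in A$ and $a=\alpha$:
\be \label{eqn:Average}
\Pi\cdot\br{F}=\sum_\theta F(\theta)\frac{J_\theta(\bu)J_\theta(\bv)}{\|J_\theta\|^2}.
\ee

\section{Counting Dessins with Prescribed Degrees by Jack Functions}

In this Section we look at the first coefficients of $\log Z_b$ and then state our results.

\subsection{The first coefficients}

One has $h_{\lambda\mu\nu}=0$ for $e<0$, and in general
\be \label{eqn:Refined}
h_{\lambda\mu\nu}(b)=\sum_{0\leq j\leq e/2}h^{(j)}_{\lambda\mu\nu}\,b^{e-2j}(1+b)^j .
\ee
The $h^{(j)}_{\lambda\mu\nu}$ are integers by \cite[Theorems 3.9 and 3.10]{Moz}.
The refined conjecture of \cite{Moz} says that they are nonnegative.

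For a hook $\nu=(k,1^{n-k})$ with $k\geq2$, formula \eqref{eqn:hX} below gives
$h_{\lambda\mu\nu}=\frac nk[u_\lambda v_\mu]\br{C_k}$ at $a=\alpha$, where
\begin{align*}
C_2&=B_2-bB_1,\\
C_3&=B_3-B_1^2-3bB_2+(2b^2+a)B_1,\\
C_4&=B_4-3B_1B_2-6bB_3+5bB_1^2+(11b^2+5a)B_2-(6b^3+7ab)B_1 .
\end{align*}
For example,
\begin{align*}
h_{(n),(n),(2,1^{n-2})}&=\tbinom n2b, &
h_{(n),(n),(3,1^{n-3})}&=\tbinom n3(2b^2+\alpha),\\
h_{(d,d),(d,d),(3,1^{2d-3})}&=0, &
h_{(d,d),(d,d),(4,1^{2d-4})}&=\tfrac d2(4d-3d-6+5)b .
\end{align*}
The second line shows that cancellations occur even at the leading order in $n$.
We now describe the paths that survive them.

\subsection{Irreducible blocks and the main theorems}

A {\em sub-block} of a block is an interval of at least two consecutive steps such that:
\begin{itemize}
\item it begins and ends at the same height $H$;
\item all its intermediate heights and all its marks exceed $H$;
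\item none of its steps is paired with a step of the same block outside the interval.
\end{itemize}
A block is {\em irreducible} if it is its only sub-block.

\begin{thm} \label{thm:Main1}
Let $\lambda,\mu,\nu\vdash n$, let $L=\ell(\lambda)+\ell(\mu)$, and suppose that
$e=n+2-L-\ell(\nu)\geq0$ and $n\geq(e+L)^{52L}$.
Then $h^{(j)}_{\lambda\mu\nu}\geq0$ for $0\leq j\leq e/2$, with strict inequality if
$e\geq1$. Consequently $h_{\lambda\mu\nu}\in\bN[b]$, and \eqref{eqn:Conj} holds.
\end{thm}

We deduce this from an asymptotic formula.
Let $\bar\nu$ be the partition $\nu$ with its parts equal to $1$ removed, and let
$m=|\bar\nu|$.

\begin{thm} \label{thm:Main2}
Suppose that $e\geq1$, $0\leq j\leq e/2$ and $n>(2m)^{26L}$.
Let $M$ be the total multiplicity of the connected paths of shape $\bar\nu$ and type
$(\lambda,\mu)$ that have $e-2j$ flat steps and only irreducible blocks.
Then $M>0$ and
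\[
\Bigl|\frac{z_{\bar\nu}}{n}\,h^{(j)}_{\lambda\mu\nu}-M\Bigr|\leq\frac{(2m)^{26L}}{n}\,M .
\]
\end{thm}

Both proofs are given in the Appendix.

\section{Consequences for Related Counting Problems}

In this Section we derive a finiteness statement, a case of the Matching--Jack conjecture,
and an extension to more branch points.

\subsection{Finitely many remaining cases}

Note that $e+L=n-\ell(\nu)+2$. Hence Theorem \ref{thm:Main1} gives the following.

\begin{cor}
Fix $r\geq0$. If $n\geq(r+2)^{52(r+2)}$ and $\ell(\nu)\geq n-r$, then the $b$-conjecture
holds for $(\lambda,\mu,\nu)$, for all $\lambda,\mu\vdash n$.
In particular, for a given genus and a given number of vertices it holds for all but
finitely many triples.
\end{cor}

Since $Z_b$ is symmetric in its three alphabets, the roles of $\lambda,\mu,\nu$ may be
permuted.

\subsection{The Matching--Jack conjecture}

Let $c^\lambda_{\mu\nu}=z_\lambda\alpha^{\ell(\lambda)}[u_\lambda v_\mu p_\nu]Z_b$.
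The Matching--Jack conjecture \cite{GJ1} predicts that $c^\lambda_{\mu\nu}\in\bN[b]$.

\begin{cor}
Let $r=n-\ell(\nu)$. If every part of $\lambda$ is at least $(r+2)^{52\min(L,r+2)}$,
then $c^\lambda_{\mu\nu}\in\bN[b]$.
\end{cor}

\begin{proof}
Expand $Z_b=\exp\log Z_b$. The coefficient of $u_\lambda v_\mu p_\nu$ is a nonnegative
combination of products of at most $\ell(\lambda)$ factors
$h_{\lambda'\mu'\nu'}/(\alpha n')$, where $\lambda',\mu',\nu'\vdash n'$ are made of parts
of $\lambda,\mu,\nu$. A nonzero factor has $n'-\ell(\nu')\leq r$ and
$\ell(\lambda')+\ell(\mu')\leq\min(L,r+2)$, so Theorem \ref{thm:Main1} applies to it.
The denominators $\alpha$ are cleared by $\alpha^{\ell(\lambda)}$.
Finally $c^\lambda_{\mu\nu}\in\mathbb Z[b]$ by \cite{BD1}.
\end{proof}

\subsection{More branch points}

Replace $J_\theta(\bp)$ in \eqref{eqn:Zb} by $J_\theta(\bp^1)\cdots J_\theta(\bp^d)$.
This defines coefficients $h_{\lambda\mu\nu^1\cdots\nu^d}$, which satisfy
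\eqref{eqn:Refined} with $e=2-L+\sum_i(n-\ell(\nu^i))$.

\begin{thm} \label{thm:Multi}
If $e\geq1$ and $n\geq(e+L)^{52L}$, then $h^{(j)}_{\lambda\mu\nu^1\cdots\nu^d}>0$ for
$0\leq j\leq e/2$.
\end{thm}

This is proved at the end of the Appendix.

\section{Conclusions and Prospects}

We have shown that the Jack deformation of \eqref{eqn:Zhou} counts dessins with all their
degrees prescribed in the range \eqref{eqn:Range}.
The statement one wants is \eqref{eqn:Conj} for all $n$, and we have not proved it.
Each correction to our leading term gains a factor $1/n$ and loses a power of $m$, so the
method requires most faces to be digons. We have not tried to optimize the constant $52$.
A natural next step is to remove $L$ from the exponent, where it enters through our
comparison with dessins that have two vertices.

Our statistic $\eta$ is obtained by a counting argument, and we have no geometric
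description of it.

\appendix

\section{Proofs of Theorem \ref{thm:Main1} and Theorem \ref{thm:Main2}}

In this Appendix we first write $h_{\lambda\mu\nu}$ as a signed sum of paths and find $M$
in this sum. We then compare every term with a single count of paths of type $((n),(n))$.
Throughout, $\bar\nu=(k_1,\dots,k_s)$ is nonempty and $N=2m\geq4$.
A path whose shape has size at most $m$ has at most $N$ steps.
We write $\dist(\pi,\rho)$ for the cardinality of the symmetric difference of the
multisets of parts of $\pi$ and $\rho$.

\subsection{Jack characters in terms of paths}

Let $\Phi(F)=\br{F}|_{\bu=\delta}$.
We say that $b^xa^yB_\rho$ has {\em defect $i$ relative to $\pi$} if
\[
|\rho|=|\pi|-i,\qquad y\leq i,\qquad \dist(\pi,\rho)\leq3i .
\]

\begin{lem} \label{lem:Triangular}
The map $\Phi:A\to\bQ[a,b][\bv]$ is an isomorphism of graded $\bQ[a,b]$-modules.
Let $C_\pi=\Phi^{-1}(v_\pi)$. If $|\pi|\leq m$, then every monomial of $C_\pi$ has a defect
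$i\geq0$ relative to $\pi$, and the absolute values of the coefficients with defect $i$
add up to at most $N^{2i}$.
\end{lem}

\begin{proof}
Read from left to right a path of shape $\pi$ whose up-legs have size $1$.
Let $\rho$ list its down-legs. There are $|\pi|$ steps that do not end a block.
Call such a step exceptional if it is not an up-leg, and let $i$ be the number of
exceptional steps. Then $|\rho|=|\pi|-i$, and there are at most $i$ pairs.
For $i=0$ there is one path, and it contributes $v_\pi$. So $\Phi$ is unitriangular.

At a given time let $H$ be the height, and call an earlier down-step open if it has not
yet been paired. The sum of $H$ and the sizes of the open steps is the number of up-legs
so far, which is at most $m$. An exceptional step is flat, down, or paired with an open
step. So its choices have total multiplicity at most $H+H+(m-H)\leq2m$.
Hence the paths with $i$ exceptional steps have total multiplicity at most $(2m^2)^i$.

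Now consider the multiset formed by the sizes of the open steps, the parts of $\pi$ whose
blocks have not begun, and the number $H+H'$. Here $H'$ counts the remaining steps of the
current block other than its last one. This multiset starts as $\pi$ and ends as $\rho$.
It changes only at exceptional steps, each time by a distance at most $3$.
So $\dist(\pi,\rho)\leq3i$.

Invert $\Phi$ by the geometric series. Defects add, and $i$ has at most $2^i$ compositions.
This gives the bound $2^i(2m^2)^i=N^{2i}$.
\end{proof}

Write $\Phi(B_\pi)=\sum_\rho g_{\pi\rho}v_\rho$.
Evaluating the eigenvalue equation at $\bu=\delta$ gives
$B_\pi(\theta)=\sum_\rho g_{\pi\rho}\,(u^*_\rho J_\theta)(\delta)$ for $a=\alpha$.
Therefore $C_\rho(\theta)=(u_\rho^*J_\theta)(\delta)$.

Take commuting variables $\epsilon_1,\dots,\epsilon_s$ with $\epsilon_i^2=0$.
For $S\subset\{1,\dots,s\}$ put $\epsilon_S=\prod_{i\in S}\epsilon_i$ and
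$C_S=C_{(k_i)_{i\in S}}$.
Substitute $p_k=\delta_{k1}+\alpha k\sum_{i:k_i=k}\epsilon_i$ in \eqref{eqn:Zb}.
By Taylor's formula $J_\theta(\bp)=\sum_S\epsilon_SC_S(\theta)$, so \eqref{eqn:Average} gives
\be \label{eqn:hX}
h_{\lambda\mu\nu}=\frac{n}{z_{\bar\nu}}\,a^{1-s}[u_\lambda v_\mu]X\Big|_{a=\alpha},
\qquad
X=[\epsilon_1\cdots\epsilon_s]\log\Bigl\langle\sum_S\epsilon_SC_S\Bigr\rangle .
\ee

\subsection{Expansion in cumulants}

Let $\kappa(F_1,\dots,F_q)$ be the coefficient of $\epsilon_1\cdots\epsilon_q$ in
$\log\br{\prod_i(1+\epsilon_iF_i)}$.
By the exponential formula, $\kappa(B_{\pi^1},\dots,B_{\pi^q})$ is the total weight of the
paths of shape $\pi=(\pi^1,\dots,\pi^q)$ whose graph becomes connected when the blocks of
each factor $\pi^i$ are identified.
Such a graph contains a forest with $q-1$ edges that connects the factors.
A pair joining two different blocks of the same factor would enlarge this forest.
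So if the path has $c$ components, then
\be \label{eqn:Rank}
\ell(\pi)-c\geq q-1,
\ee
and the inequality is strict if there is such a pair.

Define $K_S\in A$ by $\sum_S\epsilon_SC_S=\exp\sum_{S\neq\emptyset}\epsilon_SK_S$. Then
\be \label{eqn:X}
X=\sum_P\kappa(K_S:S\in P),
\ee
where $P$ runs over the set partitions of $\{1,\dots,s\}$.

\begin{lem} \label{lem:Terms}
Expand \eqref{eqn:X} multilinearly into terms
$\omega\,b^xa^y\kappa(B_{\pi^1},\dots,B_{\pi^q})$ with $\omega\in\bQ$, and let
$\pi=(\pi^1,\dots,\pi^q)$. In each term $y\geq s-q$, and $b^xa^yB_\pi$ has a defect $i$
relative to $\bar\nu$. The sum of $|\omega|$ over the terms with defect $i$ is at most
$2N^{6i}$.
\end{lem}

\begin{proof}
We first show by induction on $|S|$ that $a^{|S|-1}$ divides $K_S$, which is the
factorization property of \cite{Sni}. We may take $S=\{1,\dots,s\}$ with $s\geq2$.
Since $\Phi(\sum\epsilon_SC_S)=\prod_i(1+\epsilon_iv_{k_i})$, the series $X$ vanishes at
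$\bu=\delta$. By induction and \eqref{eqn:Rank}, each term of \eqref{eqn:X} with
$|P|\geq2$ is divisible by $a^{s-|P|}a^{|P|-1}$.
So $a^{s-1}$ divides $\Phi(K_S)$, and hence $K_S$. This proves $y\geq s-q$.

We have $K_S=\sum_Q(-1)^{|Q|-1}(|Q|-1)!\prod_{S'\in Q}C_{S'}$, summed over the set
partitions $Q$ of $S$, and defects add in products.
Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$, where a monomial
with defect $i$ is counted with the factor $N^{-3i}$.
Lemma \ref{lem:Triangular} gives $\|C_S\|\leq(1-1/N)^{-1}$.
Also $\sum_Q(|Q|-1)!\leq|S|^{|S|-1}$. So if $|P|=s-k$, then
\[
\prod_{S\in P}\|K_S\|\leq s^k(1-1/N)^{-s}\leq2s^k .
\]
There are at most $s^{2k}$ such $P$, and their terms have $k\leq y\leq i$.
The sum of $|\omega|$ is thus at most $2N^{3i}\sum_{k\leq i}s^{3k}\leq2N^{6i}$.
\end{proof}

In particular $a^{s-1}$ divides $X$. By \eqref{eqn:hX} and homogeneity we recover
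\eqref{eqn:Refined}, with
\be \label{eqn:hj}
\frac{z_{\bar\nu}}n\,h^{(j)}_{\lambda\mu\nu}=[b^{e-2j}a^{j+s-1}u_\lambda v_\mu]X .
\ee

\subsection{The leading term}

A {\em contribution} to $X$ is a term of Lemma \ref{lem:Terms} together with one of its
paths. Call it {\em principal} if $q=s$, $x=y=0$, and no pair joins two different blocks of
the same factor.

\begin{lem} \label{lem:Principal}
The principal contributions add up to the total weight of the connected paths of shape
$\bar\nu$ whose blocks are all irreducible.
\end{lem}

\begin{proof}
Let $I_k$ be the total weight of the irreducible paths of shape $(k)$.
Two sub-blocks are nested or disjoint. Removing the maximal proper sub-blocks of a block
leaves an irreducible block. Conversely, one may insert any sequence of blocks at each of
the $k$ intermediate times of an irreducible block of shape $(k)$, raising their heights
and marks. The inserted blocks are then the maximal proper sub-blocks.
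So $\mathcal B=\sum_k\br{B_k}w^{k+1}$ satisfies
\[
\mathcal B=\sum_{k\geq1}I_k\,w^{k+1}(1-\mathcal B)^{-k}.
\]
This is the relation between Boolean and free cumulants. It gives
$I_k=R_k(\br{B_1},\dots,\br{B_k})$ for some $R_k\in\bQ[B_1,\dots,B_k]$.

Modulo $a$ there are no pairs, so $\br{\cdot}$ is multiplicative and
$\Phi(R_k)\equiv I_k|_{\bu=\delta}$.
Consider a block with no pairs, no flat steps, and all up-steps of size $1$.
Its first down-step $-k'$ forms a sub-block with the $k'$ preceding steps.
Hence $\Phi(R_k)\equiv v_k$, and so $C_k\equiv R_k$, modulo $(a,b)$.

It follows that the terms with $q=s$ and $x=y=0$ add up to
$\kappa(R_{k_1},\dots,R_{k_s})$.
In a principal contribution, the blocks of a factor $B_\rho$ and their internal pairs are
enumerated by $\prod_i\br{B_{\rho_i}}$. The sum over the pairs between different factors
depends only on the sizes of the remaining steps, that is, only on the monomials in
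$\bu,\bv$. By linearity the factor $R_{k_i}$ may therefore be replaced by
$R_{k_i}(\br{B_1},\br{B_2},\dots)=I_{k_i}$.
\end{proof}

\subsection{Paths as sequences of permutations}

From now on $e\geq1$ and $n>N^{26L}$. Note that $m-s=e+L-2$, so $L\leq m$.
Let $W_{\lambda\mu}(\pi;f,c)$ be the total multiplicity of the paths of shape $\pi$ and
type $(\lambda,\mu)$ with $f$ flat steps and $c$ components.
Reading paths backwards exchanges $\lambda$ with $\mu$ and reverses $\pi$.

A {\em history} of shape $\pi$ starts from a permutation $\sigma_0\in S_n$.
For each part $k$ of $\pi$ in turn, one chooses a root $\beta\in\{1,\dots,n\}$ and makes
$k-1$ moves. A move either replaces the current permutation $\sigma$ by
$(\beta\,\gamma)\sigma$ for some $\gamma\neq\beta$, or it is flat.
A flat move selects any point $\gamma$ of the cycle of $\beta$ and leaves $\sigma$ unchanged.
The points $\beta,\gamma$ are said to be {\em used}, and we require that every cycle of
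$\sigma_0$ contain a used point. The {\em orbits} of a history are those of the group
generated by $\sigma_0$ and the transpositions.

\begin{lem} \label{lem:History}
The number of histories of shape $\pi$ from cycle type $\lambda$ to cycle type $\mu$, with
$f$ flat moves and $c$ orbits, is $n!\,W_{\lambda\mu}(\pi;f,c)$.
\end{lem}

\begin{proof}
Record the length of the cycle of the root, starting and ending at $0$ for each part.
An up-step picks up a cycle and a down-step releases one.
Pair the release of a cycle with the step that next picks it up, if there is one.
Mark a flat step by the position of $\gamma$ in the cycle, counted from $\beta$.
This is a path of type $(\lambda,\mu)$ whose components correspond to the orbits.

Conversely, fix a path. The up-legs bring in the cycles of $\sigma_0$, each with a chosen
point, and these can be labelled in $n!$ ways. At a paired up-step of size $y$ there are
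$y$ choices of the used point. All other choices are determined by the path.
\end{proof}

The used points cut the cycles of $\sigma_0$ into arcs, and every later cycle is a union of
these arcs. Erasing the unused points gives a history again, and nothing else in the
history depends on the lengths of the arcs.
Fix $\pi$ with $|\pi|\leq m$, fix $f$, and fix $\sigma_0$ with cycles of lengths
$n_1,\dots,n_c$. It follows that the number of histories from $\sigma_0$ with $c$ orbits
and $c$ final cycles has the form
\be \label{eqn:Binomial}
\mathcal N(n_1,\dots,n_c)=\sum_{\substack{d_1,\dots,d_c\geq1\\ d_1+\dots+d_c\leq m}}
\xi_{d_1,\dots,d_c}\prod_{i=1}^c\binom{n_i}{d_i},
\ee
where the $\xi_{d_1,\dots,d_c}\geq0$ do not depend on the $n_i$.

\subsection{Paths with two legs}

Put $U_f(\pi)=n^{1-|\pi|}W_{(n)(n)}(\pi;f,1)$.
A path of type $((n),(n))$ is connected, begins with the leg $+n$, and ends with the leg $-n$.
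So $W_{(n)(n)}(\pi;f,1)$ is a coefficient of $\br{B_\pi}$, and $U_f(\pi)$ does not depend
on the order of the parts.

\begin{lem} \label{lem:Compare}
Let $\pi,\rho$ be nonempty and of size at most $m$. Suppose that
$|\pi|-\ell(\pi)=f'+2j'$ and $|\rho|-\ell(\rho)=f+2j$, with $0\leq f'\leq f$ and
$0\leq j'\leq j$. Then $U_f(\rho)>0$ and
\[
U_{f'}(\pi)\leq4^{j-j'}N^{3\dist(\pi,\rho)}U_f(\rho).
\]
\end{lem}

\begin{proof}
Right after the first step we can insert a flat step with any of $n$ marks, or a pair
$-y,+y$ with $1\leq y<n$. Hence for any further parts $\chi$,
\be \label{eqn:Insert}
U_f(k,\chi)\leq U_{f+1}(k+1,\chi),\qquad U_f(k,\chi)\leq4\,U_f(k+2,\chi).
\ee
We claim that for shapes of size at most $m$,
\be \label{eqn:Merge}
N^{-3}U_f(k+k'-1,\chi)\leq U_f(k,k',\chi)\leq N\,U_f(k+k'-1,\chi).
\ee
In a path of shape $(k,k',\chi)$, the first step of the second block is not a leg, so it is
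paired with a step of the first block. Delete this pair. The heights in between rise by its
size $y\leq n$, the marks remain admissible, and the two blocks merge.
The position of the deleted down-step determines the original path, because $y$ is the new
height at the former junction. This proves the second inequality.

For the first one, let $d\leq m$. Among the $d$-subsets of an $n$-cycle, the proportion
having two points at distance less than $n/N^2$ is at most $m^2n/(N^2(n-1))\leq1/2$.
Apply this to the set of used points in Lemma \ref{lem:History}.
We find that at least half of the total multiplicity in shape $(k+k'-1,\chi)$ comes from
paths whose nonzero heights are all at least $n/N^2$.
After the $k$-th step of such a path, insert a step down to $0$ and a step back up, and
pair them. This injection multiplies the multiplicity by at least $n/N^2$, which proves
\eqref{eqn:Merge}.

Now write $\pi=\pi_0\cup\chi$ and $\rho=\rho_0\cup\chi$, with $\pi_0,\rho_0$ nonempty and
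$\ell(\pi_0)+\ell(\rho_0)\leq\dist(\pi,\rho)+2$.
Merge $\pi_0$ into one part by \eqref{eqn:Merge}, add $f-f'$ flat steps and $j-j'$ pairs by
\eqref{eqn:Insert}, and split the result into $\rho_0$ by \eqref{eqn:Merge}.
This uses \eqref{eqn:Merge} at most $\dist(\pi,\rho)$ times and gives the stated bound.
Positivity follows by taking $\pi=(1)$, for which $U_0(\pi)=1$.
\end{proof}

\subsection{An upper bound for paths of any type}

\begin{lem} \label{lem:Upper}
Suppose that $|\pi|\leq m$ and $W_{\lambda\mu}(\pi;f,c)\neq0$.
Then there is a shape $\pi'$ with the same number of parts, obtained by decreasing the
parts of $\pi$ by a total of $L-2c$, such that
\[
W_{\lambda\mu}(\pi;f,c)\leq N^{3L}n^{|\pi|+c-L}U_f(\pi').
\]
\end{lem}

\begin{proof}
Suppose that $\ell(\lambda)>c$. Then each history has a first transposition
$(\beta\,\gamma)$ whose points lie in different cycles of $\sigma_0$.
Let $g$ be the product of the earlier transpositions. Each of them preserves every cycle of
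$\sigma_0$ as a set. Delete the move $(\beta\,\gamma)$ and start instead from
$g^{-1}(\beta\,\gamma)g\,\sigma_0$.
In each earlier permutation two cycles are merged, and the later permutations are unchanged.
So the flat moves remain legal, and we obtain a history with the same orbits.

The position of the deleted move and the lengths of the two cycles of $\sigma_0$ can be
chosen in at most $N^3$ ways. Given these data the operation is injective, since the new
history determines $\beta$ and $g$, and the lengths then determine $g^{-1}\gamma$.
By Lemma \ref{lem:History} we may therefore merge two parts of $\lambda$ and decrease one
part of $\pi$ by $1$, at the cost of a factor $N^3$.
Reading paths backwards, we may do the same for $\mu$.
After $L-2c$ such steps we reach a shape $\pi'$, and each orbit has one initial and one
final cycle. Let $n_1,\dots,n_c$ be their lengths. With $\mathcal N$ as in
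\eqref{eqn:Binomial} for the shape $\pi'$, we get
\[
W_{\lambda\mu}(\pi;f,c)\leq N^{3(L-2c)}\frac{\mathcal N(n_1,\dots,n_c)}{n_1\cdots n_c}.
\]

By \eqref{eqn:Binomial} the last fraction is nondecreasing in each $n_i$.
So it is at most $T^{-c}\mathcal N(n_1+T,\dots,n_c+T)$, where
$T=\lfloor n/N^2\rfloor\geq n/N^3$.
Multiply all permutations of a history on the right by a fixed $c$-cycle through one point
of each orbit. Again this only merges cycles, so
$\mathcal N(n_1+T,\dots,n_c+T)\leq\mathcal N(n+cT)$.
Finally $cT/(n-m)\leq1/m$, so \eqref{eqn:Binomial} gives
\[
\mathcal N(n+cT)\leq(1+1/m)^m\mathcal N(n)\leq3\,n^{|\pi'|}U_f(\pi').
\]
The lemma follows, because $|\pi'|-c=|\pi|+c-L$ and $3N^{3(L-2c)+3c}\leq N^{3L}$.
\end{proof}

We now choose the count with which everything is compared.
Call a step {\em inner} if it is neither first nor last in its block.
A path of shape $\bar\nu$ has $e+L-2$ inner steps.
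Set aside the first $\ell(\lambda)-1$ and the last $\ell(\mu)-1$ of them, and call the other
$e$ the {\em middle} steps. They lie in $s'$ consecutive blocks, and $s-s'\leq L-2$.
Let $\nu'$ be the shape with $s'$ blocks that have these numbers of inner steps.
Then $|\nu'|=e+s'$ and $\dist(\bar\nu,\nu')\leq L+2\leq2L$.
For $j$ as in Theorem \ref{thm:Main2}, put
\[
f=e-2j,\qquad G=n^{m+1-L}U_f(\nu')>0 .
\]
Suppose that $|\pi|=m-i$ and $\dist(\pi,\bar\nu)\leq3i$. Suppose also that $f'\leq f$, and
that the cycle rank $j'$ given by \eqref{eqn:Euler} for $\pi,f',c$ satisfies
$0\leq j-j'\leq i$. The shape $\pi'$ of Lemma \ref{lem:Upper} has
$\dist(\pi',\nu')\leq4L+3i$. So Lemmas \ref{lem:Compare} and \ref{lem:Upper} give
\be \label{eqn:Key}
W_{\lambda\mu}(\pi;f',c)\leq N^{15L+10i}\,n^{-(i-c+1)}\,G .
\ee

\subsection{A lower bound for the leading term}

\begin{lem} \label{lem:Lower}
We have $M\geq\frac12N^{-L-2}G$.
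\end{lem}

\begin{proof}
Take the paths of shape $\nu'$ and type $((n),(n))$ with $f$ flat steps.
If $s'=1$, keep only those whose second step is {\em low}. This means that it is flat with
mark at most $n/N$, or that it ends at a height at most $n/N$.

We claim that this retains a fraction at least $N^{-4}$ of the total multiplicity $W$.
If $f\geq1$, let $W'$ count the one-block paths with one flat step fewer.
Deleting the first flat step shows that $W\leq NnW'$, and inserting a low flat step produces
multiplicity at least $\frac n{2N}W'$.
If $f=0$, let $W'$ count those with one pair fewer.
Deleting the first pair shows that $W\leq N^2n^2W'$, and inserting a pair $-y,+y$ with
$1\leq n-y\leq n/N$ produces at least $\frac n{2N}\cdot\frac n2W'$. This proves the claim.

In each retained path, replace the first step by the legs
$\lambda_1,\lambda_2,\dots,\lambda_{\ell(\lambda)}$ and the last step by the legs
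$-\mu_{\ell(\mu)},\dots,-\mu_2,-\mu_1$.
To reach the shape $\bar\nu$ we need $s-s'$ further returns to $0$.
Create each of them by inserting a step down to $0$ and a step back up, and pair these steps.
Each new pair has size at least $\min(\lambda_1,\mu_1)\geq n/N$.
We obtain distinct connected paths of shape $\bar\nu$ and type $(\lambda,\mu)$, of total
multiplicity at least
\[
N^{-4}(n/N)^{s-s'}n^{e+s'-1}U_f(\nu')\geq N^{-L-2}G .
\]

Suppose that a block of one of these paths has a proper sub-block $\Sigma$.
It consists of inner steps. Remove $\Sigma$, lower it to height $0$, and place it as a new
block right after the old one. This preserves the legs, the pairs and the multiplicity.
The new shape $\pi$ has $|\pi|=m-1$ and $\dist(\pi,\bar\nu)\leq3$.

The new path is connected. Indeed, the blocks containing the up-legs were linked by the new
pairs, which have no inner steps. So if $\Sigma$ contains no up-leg, then all up-legs still
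lie in one component. As every component has an up-leg, there is only one component.
The same argument applies if $\Sigma$ contains no down-leg.
If $\Sigma$ contained legs of both kinds, it would contain all the middle steps, so that
$s'=1$, and it would begin at a height at least $\lambda_1\geq n/N$.
The low step makes this impossible.

The position and the length of $\Sigma$ can be chosen in at most $N^2$ ways, and together
with the new path they determine the old one.
By \eqref{eqn:Key} with $i=c=1$, our paths with a reducible block have total multiplicity at
most $N^{15L+12}G/n$. This is at most $\frac12N^{-L-2}G$, since $n>N^{26L}$ and $L\geq2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main2}}

By Lemma \ref{lem:Principal}, the principal contributions to the coefficient
\eqref{eqn:hj} add up to $M$. Consider any contribution to this coefficient.
Let it come from a term $\omega\,b^xa^y\kappa(B_{\pi^1},\dots,B_{\pi^q})$ with defect $i$,
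and from a path with $f'$ flat steps, $c$ components and cycle rank $j'$.
The path has $j'+\ell(\pi)-c$ pairs. Comparing the exponents of $b$ and $a$ gives
$f'=f-x$ and
\[
j-j'=\bigl(y-(s-q)\bigr)+\bigl(\ell(\pi)-c-(q-1)\bigr).
\]
Both summands are nonnegative, by Lemma \ref{lem:Terms} and \eqref{eqn:Rank}.
Homogeneity gives $x+2y+(m-i)+\ell(\pi)=m+s$. It follows that
\[
\tau:=i-c+1=x+y+(j-j').
\]
In particular $0\leq j-j'\leq i$, so \eqref{eqn:Key} applies.
If $\tau=0$, then $x=y=0$, $q=s$, and equality holds in \eqref{eqn:Rank}, so the
contribution is principal. All other contributions therefore have $\tau\geq1$.
Since $c\leq L/2$, Lemma \ref{lem:Terms} and \eqref{eqn:Key} bound their sum in absolute
value by
\[
\sum_{1\leq c\leq L/2}\ \sum_{\tau\geq1}2N^{15L+16(\tau+c-1)}n^{-\tau}G
\leq\frac{8N^{23L}}{n}\,G .
\]
By Lemma \ref{lem:Lower} this is at most $16N^{24L+2}M/n\leq N^{26L}M/n$, and $M>0$.
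This proves Theorem \ref{thm:Main2}.

\subsection{Proofs of Theorem \ref{thm:Main1} and Theorem \ref{thm:Multi}}

If $e=0$, then $h_{\lambda\mu\nu}$ is a constant by \eqref{eqn:Refined}, and its value at
$b=0$ is a number of dessins. Let $e\geq1$. Every part of $\bar\nu$ is at least $2$, so
\[
2m\leq4(m-s)=4(e+L-2)<(e+L)^2 .
\]
Hence $n>(2m)^{26L}$, and Theorem \ref{thm:Main2} gives $h^{(j)}_{\lambda\mu\nu}>0$.
By \eqref{eqn:Refined} and the integrality theorem of \cite{Moz}, we get
$h_{\lambda\mu\nu}\in\bN[b]$.
There are $h_{\lambda\mu\nu}(0)$ orientable rooted dessins, and we set $\eta=0$ on them.
There are $h_{\lambda\mu\nu}(1)-h_{\lambda\mu\nu}(0)$ others, so for each $i\geq1$ we can
assign the value $\eta=i$ to exactly $[b^i]h_{\lambda\mu\nu}$ of them.
This proves Theorem \ref{thm:Main1}.

For Theorem \ref{thm:Multi}, let $\bar\nu=(k_1,\dots,k_s)$ list the parts greater than $1$
of all of $\nu^1,\dots,\nu^d$. The substitution leading to \eqref{eqn:hX}, made in each
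alphabet, turns $\prod_iJ_\theta(\bp^i)$ into $\exp\sum_S\epsilon_SK_S(\theta)$, where each
$S$ is now confined to the parts of a single $\nu^i$.
So \eqref{eqn:hX} holds with $\prod_iz_{\bar\nu^i}$ in place of $z_{\bar\nu}$, and
\eqref{eqn:X} holds with some of the $P$ omitted. The partition into singletons is kept, so
the principal contributions are unchanged. The others were bounded in absolute value, and
the same estimate applies.

\end{document}
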